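# A short construction of the quantum vertex algebras associated with Hecke symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kožić, following Etingof and Kazhdan, attached an $h$-adic quantum vertex algebra to every skew-invertible Hecke symmetry and every level. We give a short, self-contained proof of this theorem. We rewrite the generating matrices using one associative product. The vertex operator map then becomes concatenation, and the braiding becomes conjugation by the $R$-matrix. The same argument yields Kožić's three module theorems and shows that his braided Yangian modules are isomorphic to their RTT counterparts. It also removes a hypothesis from his theorem on the quantum determinant.

## 1. The theorem

### 1.1. Setting

Put $\Bbbk=\mathbb C[[h]]$, $q=e^h$, $\lambda=q-q^{-1}$ and $E=\operatorname{End}\mathbb C^N$, and let $P$ be the flip. Fix $a\in\mathbb C^\times$ and $c\in\mathbb C$, and put $\kappa=ch$. Tensor products are $h$-adically completed. For a topologically free module $W=W_0[[h]]$, write $W((z))_h=W_0((z))[[h]]$.

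Let $H\in(E\otimes E)[[h]]$ be a skew-invertible Hecke symmetry (called $R$ in [Ko]). With $H_i=H_{i,i+1}$, this means
$$H_1H_2H_1=H_2H_1H_2,\qquad H^2=\lambda H+1,\qquad (PH)^{t_1}\text{ is invertible}.$$
Set
$$\rho(x)=g(x)P\Big(H+\frac{\lambda x}{1-x}\Big),\qquad R(u)=\rho(e^{-2u/a}).$$
Here $g$ is any unit of $\mathbb C[(1-x)^{-1}][[h]]$ for which $\rho_{12}(x)\rho_{21}(1/x)=1$. The normalization $\psi\bar f$ of [Ko, §2] is one such choice.

The main theorem uses only three properties of $R(u)$.

* **(R1)** $R(u)$ is a unit of $\mathbb C((u))[[h]]$ times a solution $b(u)\in(E\otimes E)[[u,h]]$ of the Yang–Baxter equation.
* **(R2)** $R_{12}(u)R_{21}(-u)=1$.
* **(R3)** $R(u)^{t_1}$ is invertible. Hence so is its full transpose $R(u)^{t_2}$.

Property (R2) is the normalization, and (R3) can be checked modulo $h$, where it is skew-invertibility. For (R1), take $b(u)=(1-e^{-2u/a})PH+\lambda e^{-2u/a}P$. The Yang–Baxter equation follows from
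$$(H_1+\alpha)(H_2+\beta)(H_1+\gamma)-(H_2+\gamma)(H_1+\beta)(H_2+\alpha)=\big(\beta(\lambda+\alpha+\gamma)-\alpha\gamma\big)(H_1-H_2),$$
which vanishes when $\alpha,\beta,\gamma$ are the values of $\lambda t/(1-t)$ at $t=x,xy,y$.

Let $V$ be the topologically free algebra generated by the coefficients of an $N\times N$ matrix power series $T(u)$ (called $T^+(u)$ in [Ko]), subject to
$$b(u_1-u_2)\,T_1(u_1)T_2(u_2)=T_2(u_2)T_1(u_1)\,b(u_1-u_2).\tag{1}$$
That is, we divide the completed free algebra by the smallest closed submodule that contains the ideal of these relations and has torsion-free quotient. Using $R$ in place of $b$ gives the same relations.

A *block* is a finite, possibly empty, ordered list of distinct labels. Each label $i$ carries a copy of $E$ and a variable $u_i$. We write $E_I$ for the tensor product of the copies in $I$, and $IJ$ for the concatenation of disjoint blocks. Put
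$$T_I(z)=\overrightarrow{\prod_{i\in I}}T_i(z+u_i),\qquad T_I=T_I(0),\qquad R_{IJ}(z)=\overrightarrow{\prod_{i\in I}}\ \overleftarrow{\prod_{j\in J}}R_{ij}(z+u_i-u_j).$$
Everything is expanded in nonnegative powers of $h$ and the $u_i$. A superscript, as in $T_I^1$, indicates a tensor copy of $V$.

Following [Li1, Def. 2.20], an *$h$-adic quantum vertex algebra* structure consists of a vector $\mathbf 1$ and $\Bbbk$-linear maps
$$Y(z):V\otimes V\to V((z))_h,\qquad \mathcal S(z):V\otimes V\to V\otimes V\otimes\mathbb C((z))[[h]]$$
satisfying the following axioms modulo each power $h^r$.

1. *Vacuum.* $Y(\mathbf 1,z)v=v$ and $Y(v,z)\mathbf 1\in v+zV[[z]]$.
2. *Shift.* $[D\otimes1,\mathcal S(z)]=-d\mathcal S/dz$, where $Dv$ is the coefficient of $z$ in $Y(v,z)\mathbf 1$.
3. *Unitarity.* $\mathcal S^{21}(-z)\mathcal S(z)=1$.
4. *Yang–Baxter.* $\mathcal S^{12}(z_1-z_2)\mathcal S^{13}(z_1)\mathcal S^{23}(z_2)=\mathcal S^{23}(z_2)\mathcal S^{13}(z_1)\mathcal S^{12}(z_1-z_2)$.
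5. *Hexagon.* $\mathcal S(z_2)(Y(z_0)\otimes1)=(Y(z_0)\otimes1)\mathcal S^{23}(z_2)\mathcal S^{13}(z_2+z_0)$.
6. *Weak associativity.* $Y(v,z_0+z_2)Y(v',z_2)w$ and $Y(Y(v,z_0)v',z_2)w$ agree after multiplication by a power of $z_0+z_2$.
7. *$\mathcal S$-locality.* $Y(z_1)(1\otimes Y(z_2))(\mathcal S(z_1-z_2)(v\otimes v')\otimes w)$ and $Y(v',z_2)Y(v,z_1)w$ agree after multiplication by a power of $z_1-z_2$ that is independent of $w$.

**Theorem A** ([Ko, Theorem 3.4]). *There is a unique matrix $T^-(z)$ of maps $V\to V((z))_h$ such that, with $u_0=0$,*
$$T_0^-(z)\,T_J=R_{0J}(z+\kappa/2)^{-1}\,T_J\,R_{0J}(z-\kappa/2),\tag{2}$$
*and it is invertible. There is a unique $h$-adic quantum vertex algebra structure on $V$ with vacuum $1$ such that*
$$Y(T_I,z)=T_I(z)\Big(\overrightarrow{\prod_{i\in I}}T_i^-(z+u_i+\kappa/2)\Big)^{-1},\tag{3}$$
$$\mathcal S(z)\big(R_{IJ}(z)^{-1}T_J^2R_{IJ}(z-\kappa)T_I^1\big)=T_I^1R_{IJ}(z+\kappa)^{-1}T_J^2R_{IJ}(z).\tag{4}$$

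### 1.2. Previous proofs and what is new

Formulas (2)–(4) are due to Etingof and Kazhdan [EK, Theorem 2.3]. They treat the rational, trigonometric and elliptic $R$-matrices of $\mathfrak{sl}_N$ and leave the main axioms to direct computation. For Hecke symmetries, [Ko] omits the computation and refers to the Yang $R$-matrix case in [JKMY, Theorem 4.1] and [Ga, Theorem 2.3.8]. The same method is used for types $B,C,D$ in [BJK, Theorem 2.2].

That method first establishes three families of RTT relations for $T$ and $T^-$. It then checks separately that $T^-$, $Y$ and $\mathcal S$ are well defined, and verifies the axioms by reordering products. I know of no other proof of Theorem A. The shortcut [EK, Proposition 1.11] needs nondegeneracy, and the deformation method of [JKLT] starts from a cocommutative vertex bialgebra.

The proof in §§2–4 replaces (3) and (4) by
$$\boxed{\;Y(z)(T_I^1*T_J^2)=T_I(z)T_J,\qquad \mathcal S(z)(T_J^2*T_I^1)=R_{IJ}\,(T_I^1*T_J^2)\,R_{IJ}^{-1}\;}\tag{5}$$
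for an associative product $*$. This simplifies the argument in three ways.

* All maps are well defined for one common reason.
* No commutation relation for $T^-$, and no formula for its inverse, is needed. The operator $T^-$ does not occur in the verification of any axiom.
* Each axiom is read off from a $*$-product of at most three factors.

Sections 5–7 are applications and are not needed for Theorem A. They reprove [Ko, Theorems 4.7, 5.8, 5.9 and 6.1]. The isomorphisms in Theorem C and the weaker hypothesis in Theorem D appear to be new.

The product $*$ is a version, with spectral parameter and level, of Majid's transmutation product [Ma, §7.4]; see also [DM]. Obtaining vertex algebras by twisting an ordinary product goes back to Borcherds [Bo]. Deducing locality and associativity from one three-point function is classical [FHL].

## 2. Two lemmas

### 2.1. Maps out of $V$

Suppose $i$ immediately precedes $j$ in $I$, and let $I'$ be obtained by interchanging them. We call $\beta=b_{ij}(u_i-u_j)$ a *crossing* $I\to I'$.

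Consider families $X_I\in E_I\otimes W[[u_I]]$ compatible with relabelling. The *defects* of such a family are the expressions $\beta X_I-X_{I'}\beta$. The family is *admissible* if all its defects vanish. A family $X_{I,J}$ is admissible if it is so in each argument. Products and inverses of admissible families, when defined, are admissible. The family $T_I(z)$ is admissible by (1).

**Lemma 1.** *Let $W$ be topologically free. Then $f\mapsto(f(T_I))_I$ is a bijection from $\Bbbk$-linear maps $V\to W$ to admissible families with coefficients in $W$. The same holds for maps $V\otimes V\to W$ and the families $f(T_I^1T_J^2)$.*

*Proof.* In the free algebra, the coefficients of the $T_I$, one block of each length, form the monomial basis. The coefficients of their defects span the ideal of relations. The kernel of a map to $W$ is closed and has torsion-free quotient. This proves the first claim. For the second, apply it in each argument. ∎

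### 2.2. The product $*$

Give each block a *position*: two blocks are placed at $z,0$, and three at $z_1,z_2,0$. Labels keep their positions under concatenation. If $I,J$ have positions $z_I,z_J$, write
$$R_{IJ}=R_{IJ}(z_I-z_J),\qquad Q_{IJ}=R_{IJ}(z_I-z_J+\kappa)^{-1}.$$
The entries of these matrices are power series in $h$ and the $u_i$, with coefficients in
$$\mathbb C((z))\qquad\text{or}\qquad \mathcal O=\mathbb C[[z_1,z_2]][z_1^{-1},z_2^{-1},(z_1-z_2)^{-1}].$$
All maps are extended linearly over these scalars.

By definition and (R2),
$$R_{IJ,K}=R_{IK}R_{JK},\qquad R_{I,JK}=R_{IK}R_{IJ},\qquad R_{IJ}R_{JI}=1.\tag{6}$$
Applying the Yang–Baxter equation once for each label of $K$ gives the *sliding rule*
$$\beta Z_{IK}=Z_{I'K}\beta,\qquad \beta Z_{KI}=Z_{KI'}\beta\qquad(Z=R\text{ or }Q)\tag{7}$$
for a crossing $\beta:I\to I'$. When $i,j$ have different positions, the same holds with $R_{ij}$ as the crossing. The rule extends to composites of crossings, in particular to $R_{IJ}:IJ\to JI$.

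For matrices $X$ on $I$ and $Z$ on $J$, define a matrix on $IJ$ by
$$X*Z=X\,Q_{IJ}\,Z\,R_{IJ}.$$
Thus $X*Z=\tau_{IJ}(XZ)$, where the linear operator $\tau_{IJ}$ acts on the matrix indices only:
$$\sigma_{IJ}(x\otimes y)=(x\otimes1)Q_{IJ}(1\otimes y),\qquad \tau_{IJ}(\,\cdot\,)=\sigma_{IJ}(\,\cdot\,)R_{IJ}.$$
Write $\operatorname{Ad}\beta(X)=\beta X\beta^{-1}$.

**Lemma 2.**

(a) *The product $*$ is associative.*

(b) *Let $\beta:I\to I'$ be an invertible composite of crossings and $X$ a matrix on $I$. Regard $\operatorname{Ad}\beta(X)$ as a matrix on $I'$. Then*
$$\operatorname{Ad}\beta(X*Z)=\operatorname{Ad}\beta(X)*Z,\qquad \operatorname{Ad}\beta(Z*X)=Z*\operatorname{Ad}\beta(X).$$

(c) *The operator $\tau_{IJ}$ is invertible. A family $X_{I,J}$ is admissible in a given argument if and only if $\tau_{IJ}(X_{I,J})$ is.*

*Proof.* (a) Let $X,U,Z$ be matrices on $I,J,K$. Slide $R_{IJ}$ to the right by (7), and commute $Q_{IK}$ with $U$:
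$$\begin{aligned}(X*U)*Z&=XQ_{IJ}U\,R_{IJ}\,Q_{JK}Q_{IK}\,Z\,R_{IK}R_{JK}\\&=X\,Q_{IJ}Q_{IK}\,(UQ_{JK}ZR_{JK})\,R_{IK}R_{IJ}=X*(U*Z).\end{aligned}$$

(b) For any matrices $X,X'$ on the labels of $IJ$, rule (7) gives
$$\begin{aligned}\beta\,\tau_{IJ}(X)-\tau_{I'J}(X')\,\beta&=\sigma_{IJ}(\beta X-X'\beta)\,R_{IJ}&&(\beta:I\to I'),\\ \beta\,\tau_{IJ}(X)-\tau_{IJ'}(X')\,\beta&=\sigma_{IJ'}(\beta X-X'\beta)\,R_{IJ}&&(\beta:J\to J').\end{aligned}\tag{8}$$
Take $X'=\operatorname{Ad}\beta(X)$.

(c) After transposing the factors in $I$, the operator $\sigma_{IJ}$ becomes left multiplication by $Q_{IJ}^{t_I}$. This matrix is a product of the $Q_{ij}^{t_i}$ in a suitable order, and these are invertible by (R2) and (R3). So $\sigma_{IJ}$ and $\tau_{IJ}$ are invertible. By (8), each defect of $\tau(X)$ is an invertible operator applied to the corresponding defect of $X$. ∎

Together the lemmas give the following principle.

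> **(P)** Let $W$ be a $\mathbb C((z))[[h]]$-module that is topologically free over $\Bbbk$. Every admissible family with coefficients in $W$ is the image of $T_I^1*T_J^2$ under a unique map $V\otimes V\to W$. The same holds for $T_J^2*T_I^1$. Since $\tau$ is invertible, a map on $V^{\otimes3}$ is determined by its values on the $*$-products of $T_I^1,T_J^2,T_K^3$ in any one fixed order.

## 3. Existence and uniqueness of the maps

Place $I,J$ at $z,0$. Both right-hand sides in (5) are admissible, by (1), (7) and Lemma 2(c). So (P) defines unique maps $Y$ and $\mathcal S$ satisfying (5). We check that (5) is equivalent to (3) and (4).

By (R2),
$$T_J^2*T_I^1=T_J^2\,R_{IJ}(z-\kappa)\,T_I^1\,R_{IJ}^{-1}.$$
Hence (4) is the second formula in (5), conjugated by $R_{IJ}^{-1}$.

For (3), let $\mathcal E$ be the ring of $\mathbb C((z))[[h]]$-linear endomorphisms of $V\otimes\mathbb C((z))[[h]]\subset V((z))_h$. By (7) and Lemma 1, there is a unique $A_I\in E_I\otimes\mathcal E[[u_I]]$ with
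$$A_IT_J=Q_{IJ}T_JR_{IJ}\qquad\text{for all }J.$$
In the same way (2) defines $T^-(z)$, and $A_i=T_i^-(z+u_i+\kappa/2)$. By (6), $A_I$ is the ordered product of the $A_i$.

For every matrix of operators $X$ on $I$, we have
$$XA_IT_J=\tau_{IJ}(XT_J).\tag{9}$$
By Lemmas 1 and 2(c), right multiplication by $A_I$ is therefore a bijection of the ring $E_I\otimes\mathcal E[[u_I]]$. So $A_I$ is invertible, and so is $T_0^-(z)=A_0|_{u_0=-\kappa/2}$.

Finally, (9) turns the first formula in (5) into
$$Y(T_I,z)A_I=T_I(z),\tag{10}$$
which is (3).

## 4. The axioms

We work modulo a fixed power $h^r$ and keep the notation $V$.

**Vacuum.** Take $I$ or $J$ empty in (5). This also shows that $DT_I=\partial_IT_I$, where $\partial_I=\sum_{i\in I}\partial/\partial u_i$.

**Shift.** We must show that $\mathcal S$ commutes with $\nabla=D\otimes1+\partial_z$. The $R$-matrices depend on $z$ and $u_i$, $i\in I$, only through the sums $z+u_i$. Hence $\nabla-\partial_I$ kills both $T_J^2*T_I^1$ and its image in (5). Since $\mathcal S$ commutes with $\partial_I$, the $\mathbb C((z))$-linear map $[\nabla,\mathcal S]$ kills $T_J^2*T_I^1$. By (P) it is zero.

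**Unitarity.** By (5), $\mathcal S^{21}(-z)\mathcal S(z)$ acts on $T_J^2*T_I^1$ as $\operatorname{Ad}(R_{IJ}R_{JI})=1$.

Now place $I,J,K$ at $z_1,z_2,0$, and attach them to the copies $1,2,3$ of $V$. Write
$$[IJK]=T_I^1*T_J^2*T_K^3,\qquad [KIJ]=T_K^3*T_I^1*T_J^2,$$
and so on. By Lemma 2(a,b), the rules (5) apply to any two adjacent factors. For example, $\mathcal S^{13}(z_1)[KIJ]=\operatorname{Ad}R_{IK}\,[IKJ]$.

**Yang–Baxter.** The two sides send $[KJI]$ to
$$\operatorname{Ad}(R_{JK}R_{IK}R_{IJ})[IJK]\qquad\text{and}\qquad \operatorname{Ad}(R_{IJ}R_{IK}R_{JK})[IJK].$$
These agree by (7).

**Hexagon.** Put $z_1=z_2+z_0$ and expand scalars in $\mathbb C((z_2))((z_0))$. The map $Y(z_0)\otimes1$ merges adjacent factors $I,J$ into the single block $IJ$ at position $z_2$, with the variables $u_I$ shifted by $z_0$. With this shift understood, the two sides of the axiom act as follows:
$$[KIJ]\ \mapsto\ T_K^2*T_{IJ}^1\ \mapsto\ \operatorname{Ad}R_{IJ,K}\,(T_{IJ}^1*T_K^2),$$
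$$[KIJ]\ \mapsto\ \operatorname{Ad}(R_{IK}R_{JK})[IJK]\ \mapsto\ \operatorname{Ad}(R_{IK}R_{JK})(T_{IJ}^1*T_K^2).$$
The results agree by (6).

**The three-point function.** Applying (5) twice to each bracketing of $[IJK]$ gives
$$\begin{aligned}Y(z_1)(1\otimes Y(z_2))\,[IJK]&=T_I(z_1)T_J(z_2)T_K,\\ Y(z_2)(Y(z_0)\otimes1)\,[IJK]&=T_I(z_2+z_0)T_J(z_2)T_K.\end{aligned}\tag{11}$$
Scalars are expanded in $\mathbb C((z_1))((z_2))$ in the first line, and as for the hexagon in the second.

The operators $\tau$ are invertible over $\mathcal O$. So the first line shows that $Y(z_1)(1\otimes Y(z_2))$ is the expansion of a map
$$G(z_1,z_2):V^{\otimes3}\to V[[z_1,z_2]][z_1^{-1},z_2^{-1},(z_1-z_2)^{-1}].$$
The second line and (P) then give
$$G(z_2+z_0,z_2)(v\otimes v'\otimes w)=Y(Y(v,z_0)v',z_2)w\quad\text{in }V((z_2))((z_0)).\tag{12}$$

Write $V((z_1,z_2))=V[[z_1,z_2]][z_1^{-1},z_2^{-1}]$, and choose $k\ge0$ with $z_0^kY(v,z_0)v'\in V[[z_0]]$. We claim that
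$$(z_1-z_2)^k\,G(v\otimes v'\otimes w)\in V((z_1,z_2))\qquad\text{for all }w.\tag{13}$$
Write this value of $G$ as $(z_1-z_2)^{-l}G_0$, with $G_0\in V((z_1,z_2))$ and $l\geq0$ minimal. If $l>0$, then $G_0(z_2,z_2)\ne0$, since otherwise $z_1-z_2$ would divide $G_0$. So (12) has a pole of order exactly $l$ in $z_0$. Hence $l\le k$, which proves (13).

**Weak associativity.** Multiply $G(v\otimes v'\otimes w)$ by a power of $z_1$ that clears its pole at $z_1=0$, and put $z_1=z_0+z_2$. The result lies in $V((z_0,z_2))$, so its expansions in $V((z_0))((z_2))$ and $V((z_2))((z_0))$ agree. By the definition of $G$ and (12), these are the two sides of the axiom.

**$\mathcal S$-locality.** We have
$$G(z_1,z_2)\big(\mathcal S(z_1-z_2)(v\otimes v')\otimes w\big)=G(z_2,z_1)(v'\otimes v\otimes w).$$
Indeed, evaluated on $[JIK]$, this identity reads
$$\operatorname{Ad}R_{IJ}\big(T_I(z_1)T_J(z_2)T_K\big)=T_J(z_2)T_I(z_1)T_K,$$
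which is relation (1) applied repeatedly. The two sides of the axiom are thus two expansions of one element. By (13), a power of $z_1-z_2$ independent of $w$ takes this element into $V((z_1,z_2))$, where the expansions agree.

This completes the proof of Theorem A. ∎

Only (R1)–(R3) were used, so the proof also covers the involutive symmetries of [Ko, Remark 3.5].

## 5. The $\phi$-coordinated module

Put $\phi(z,u)=ze^{-2u/a}$. A *$\phi$-coordinated module* ([Li2]; [Ko, Def. 5.7]) is a topologically free module $W$ with a map $Y_W:V\otimes W\to W((z))_h$ satisfying $Y_W(\mathbf 1,z)=1$ and the following condition. For all $v,v'$ and $r$ there is $k$ such that, modulo $h^r$,

* $(z_1-z_2)^kY_W(v,z_1)Y_W(v',z_2)$ maps $W$ to $W((z_1,z_2))$;
* its value at $z_1=\phi(z_2,z_0)$ is $(\phi(z_2,z_0)-z_2)^k\,Y_W(Y(v,z_0)v',z_2)$.

Define $\bar V$ like $V$, with generating matrix $\bar T(x)$, variables $x_j$, and crossing $(x_2-x_1)PH+\lambda x_1P$. For $J=(1,\dots,n)$, let $\rho_{0J}(x)=\rho_{0n}(x/x_n)\cdots\rho_{01}(x/x_1)$, expanded in nonnegative powers of the $x_j$. Lemma 1 for $\bar V$ defines $\bar T^-$ by
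$$\bar T_0^-(x)\,\bar T_J=\rho_{0J}(xe^{-\kappa/a})^{-1}\,\bar T_J\,\rho_{0J}(xe^{\kappa/a}).$$
By unitarity, this is the operator of [Ko, §5.2].

**Theorem B** ([Ko, Theorem 5.9]). *There is a unique $\phi$-coordinated $V$-module structure on $\bar V$ with*
$$Y_{\bar V}(T_I,z)=\overrightarrow{\prod_{i\in I}}\bar T_i(\phi(z,u_i))\,\Big(\overrightarrow{\prod_{i\in I}}\bar T_i^-(\phi(z,u_i+\kappa/2))\Big)^{-1}.$$

*Proof.* Give a label of $V$ at position $z$ the coordinate $\xi_i=\phi(z,u_i)$, and a label of $\bar V$ the coordinate $\xi_j=x_j$. Put
$$R_{ij}=\rho_{ij}(\xi_i/\xi_j),\qquad Q_{ij}=\rho_{ij}(e^{-2\kappa/a}\xi_i/\xi_j)^{-1}.$$
Since $(1-\xi_i/\xi_j)^{-1}=\xi_j/(\xi_j-\xi_i)$, the coefficients lie in $\mathbb C[z^{-1}]$ for two blocks and in $\mathcal O$ for three. Section 2 applies unchanged. Hence we may define
$$Y_{\bar V}(z)(T_I^1*\bar T_K^2)=\bar T_{IK},$$
with every label on the right evaluated at its coordinate. As in §3, the matrix $A_I=\overrightarrow\prod\,\bar T_i^-(\phi(z,u_i+\kappa/2))$ is invertible, and this definition is equivalent to the stated formula. Taking $I$ empty gives the vacuum property.

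Place $I,J$ at $z_1,z_2$. The substitution $z_1=\phi(z_2,z_0)$ turns $R_{IJ}$ and $Q_{IJ}$ into their additive versions at $z_0$. It turns $\xi_i$ into $\phi(z_2,z_0+u_i)$ for $i\in I$. Thus both bracketings of $T_I^1*T_J^2*\bar T_K^3$ yield $\bar T_{IJK}$, as in (11).

We obtain (12) with $\phi(z_2,z_0)$ in place of $z_2+z_0$. Since $\phi(z_2,z_0)-z_2$ is $z_0$ times a unit of $\mathbb C((z_2))[[z_0]]$, the bound (13) follows as before. These two statements give the two required conditions. ∎

## 6. The braided Yangian modules

Put $F=HP$. Let $\mathcal M$ be the topologically free algebra generated by the coefficients of a matrix power series $L(u)$, subject to
$$b_{12}(u_1-u_2)L_1(u_1)F_{12}L_2(u_2)=L_2(u_2)F_{21}L_1(u_1)b_{21}(u_1-u_2).\tag{14}$$
For $I=(1,\dots,n)$, put
$$L_{[I]}(z)=\overrightarrow{\prod_i}L_i(z+u_i)F_{i,i+1}\cdots F_{in},\qquad L_{[I]}=L_{[I]}(0).$$
Define $L^-_{[I]}(z)$ in the same way from the operator $L^-$ specified in [Ko, §4.1] by
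$$\begin{aligned}L_0^-(z)F_{01}\cdots F_{0n}L_{[J]}={}&R_{0J}(z+\kappa/2)^{-1}L_{[J]}F_{10}\cdots F_{n0}\\&\times R_{n0}(z-u_n-\kappa/2)\cdots R_{10}(z-u_1-\kappa/2),\end{aligned}\tag{15}$$
where $J=(1,\dots,n)$. Define $\bar{\mathcal M}$ and $\bar L^-$ likewise, using the multiplicative crossing and coordinates of §5.

**Theorem C.** *The operator $L^-$ exists, is unique, and is invertible. The formula*
$$Y_{\mathcal M}(T_I,z)=L_{[I]}(z)\,L^-_{[I]}(z+\kappa/2)^{-1}$$
*defines a unique $V$-module structure on $\mathcal M$, and this module is isomorphic to the adjoint module $V$. The multiplicative analogue makes $\bar{\mathcal M}$ a $\phi$-coordinated module isomorphic to $\bar V$.*

This contains [Ko, Theorems 4.7 and 5.8]. We transport the structure from $V$, so there are no module axioms to check.

*Proof.* **A constant product.** The matrix $C=F^{-1}=PH^{-1}$ satisfies the constant Yang–Baxter equation. Define $C_{IJ}$ like $R_{IJ}$, and put
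$$X\circ Z=XC_{IJ}^{-1}ZC_{IJ}.$$
The sliding rule (7) holds for $Z=C^{\pm1}$ when $\beta$ is $P$ or $C$. It therefore holds for all their linear combinations, and these include every value of $b$ and $R$. Also $F^{t_1}$ is invertible. So Lemma 2 and (8) hold for $\circ$.

Let $L_I=L_1(u_1)\circ\cdots\circ L_n(u_n)$, and let $F_{[I]}$ be $L_{[I]}$ with every $L_i$ replaced by $1$. Induction gives $L_I=L_{[I]}F_{[I]}^{-1}$.

If $I\to I'$ interchanges $i,j$ and $\beta$ is a linear combination of $P$ and $C$, then
$$\beta_{ij}F_{[I]}=F_{[I']}\beta_{ji}.\tag{16}$$
For $P$ this is relabelling. For $C$, use the Yang–Baxter equation to move $F_{ij}$ to the far left of $F_{[I]}$, and $F_{ji}$ to the far right of $F_{[I']}$. The remaining products coincide.

**The isomorphism.** In the free algebra, $L_I$ is an invertible operator applied to the ordinary product of the $L_i$. So $T_I\mapsto L_I$ is a $\Bbbk$-linear isomorphism of completed free algebras.

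By (16), relation (14) says that the defect of $L_1\circ L_2$ vanishes. By (8), the defect of $L_{I_1ijI_2}$ at $(i,j)$ is an invertible operator applied to
$$L_{I_1}\cdot(\text{defect of }L_i\circ L_j)\cdot L_{I_2}.$$
Thus the coefficients of the defects span the ideal of (14). We obtain a $\Bbbk$-linear isomorphism
$$\theta:V\to\mathcal M,\qquad\theta(T_I)=L_I.$$
Transport $Y(v,z)$, $A_I$ and $T^-$ to $\mathcal M$ along $\theta$.

**The formulas.** Define $B_I$ by $B_IL_J=C_{IJ}^{-1}L_JC_{IJ}$. It is invertible by the argument used for $A_I$. By (16), multiplying
$$L_0^-(z)\circ L_J=R_{0J}(z+\kappa/2)^{-1}L_JR_{0J}(z-\kappa/2)$$
on the right by $F_{[0J]}$ gives (15). Here we use $F_{[0J]}=C_{0J}^{-1}F_{[J]}$ and $F_{[J0]}=F_{[J]}F_{10}\cdots F_{n0}$. So (15) says $L_0^-B_0=T_0^-$, which proves the claims about $L^-$.

Let $L_I^-$ be the $\circ$-product of the $L_i^-(z+u_i+\kappa/2)$. Then $L_I^-\circ L_J=Q_{IJ}L_JR_{IJ}$ by induction on $I$. Indeed, associativity and the sliding rule give
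$$L_i^-\circ(Q_{IJ}L_JR_{IJ})=Q_{IJ}\,L_i^-C_{i,JI}^{-1}L_JC_{i,JI}\,R_{IJ}=Q_{IJ}(L_i^-\circ L_J)R_{IJ}=Q_{iI,J}L_JR_{iI,J}.$$
In other words, $L_I^-B_I=A_I$. On the other hand, (10) gives
$$Y_{\mathcal M}(T_I,z)A_IL_J=\theta(T_I(z)T_J)=L_I(z)\circ L_J=L_I(z)B_IL_J.$$
Therefore
$$Y_{\mathcal M}(T_I,z)=L_I(z)(L_I^-)^{-1}=L_{[I]}(z)L_{[I]}^-(z+\kappa/2)^{-1}.$$
Uniqueness holds because the coefficients of the $T_I$ span a dense submodule. The multiplicative crossings and $R$-matrices are also combinations of $P$ and $C$, so the same argument gives $\bar V\cong\bar{\mathcal M}$. ∎

## 7. The quantum determinant

The skew-symmetrizer $\mathcal P^{(k)}$ is the idempotent proportional to $\sum_{w\in S_k}(-q)^{-\ell(w)}H_w$. It projects onto the row vectors $\eta$ with $\eta H_i=-q^{-1}\eta$ for all $i<k$.

As in [Ko, §6], suppose $H$ has rank $(m|0)$, so that $\mathcal P^{(m)}$ has rank one and $\mathcal P^{(m+1)}=0$ [Gu]. Take the normalization of [Ko], for which
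$$\prod_{j=0}^{m-1}g(xq^{-2j})=\psi^m\,\frac{1-xq^{2-2m}}{1-xq^{-2m}},\qquad\psi\in\Bbbk^\times.\tag{17}$$
Let $J=(1,\dots,m)$ and specialize $u_j=u+(j-1)ah$. The series $\operatorname{qdet}T(u)$ is obtained from $\mathcal P^{(m)}T_J$ by applying the $R$-trace, a $\Bbbk$-linear functional on the matrix indices.

**Theorem D.** *Every coefficient $w$ of $\operatorname{qdet}T(u)$ lies in the center of the quantum vertex algebra $V$. That is, $Y(v,z)w\in V[[z]]$ for all $v\in V$.*

In [Ko, Theorem 6.1] this is proved under the extra hypothesis that a certain matrix $\mathcal N_R$ is scalar.

*Proof.* Let $\omega$ span the row space of $\mathcal P^{(m)}$. At our specialization, each crossing of $J$ equals $(1-q^2)P(H_j-q)$. So any admissible family satisfies $(H_j-q)X_J(H_j+q^{-1})=0$. Multiplying on the left by $\omega$ shows that $\omega X_J$ is a multiple of $\omega$. With an extra label $0$ at position $z$, we get
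$$\omega T_J=d(u)\,\omega,\qquad \omega R_{J0}=N_0\,\omega,$$
where $N_0$ is a matrix on the label $0$. In particular, $\operatorname{qdet}T(u)$ is a $\Bbbk$-multiple of $d(u)$.

We show that $\omega R_{J0}$ is independent of $z$. This is the fusion identity of [GS, Lemma 19], and we include a proof. Put
$$x_j=e^{-2(u_j-z-u_0)/a},\qquad \alpha_j=\frac{\lambda x_j}{1-x_j},\qquad \eta_j=(1\otimes\omega)H_1\cdots H_j.$$
Treat $0$ as the last tensor factor and move the flips to the left. This gives
$$\omega R_{J0}=\prod_jg(x_j)\cdot(1\otimes\omega)(H_1+\alpha_1)\cdots(H_m+\alpha_m).$$
We have $\eta_jH_i=-q^{-1}\eta_j$ for $i\ge j+2$, and $\alpha_i-q^{-1}=-q^{-1}(1-x_{i-1})/(1-x_i)$. Also $\sum_{j=0}^m(-q)^{-j}\eta_j=0$, by the coset decomposition of $\mathcal P^{(m+1)}=0$. Expanding according to the first factor in which $\alpha$ is chosen gives
$$(1\otimes\omega)\overrightarrow{\prod_j}(H_j+\alpha_j)=\eta_m+\alpha_m\sum_{j<m}(-q)^{m-1-j}\eta_j=\frac{1-q^{-2}x_m}{1-x_m}\,\eta_m.$$
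By (17), $\omega R_{J0}=\psi^m\eta_m$, as claimed.

Now $Q_{0J}$ is $R_{J0}$ with $z$ shifted by $\kappa$, so $\omega Q_{0J}=N_0\omega$ too. Hence
$$A_0\,d(u)\,\omega=\omega Q_{0J}T_JR_{0J}=d(u)N_0\,\omega R_{0J}=d(u)\,\omega R_{J0}R_{0J}=d(u)\,\omega.$$
Thus every $A_I$ fixes $d(u)$. By (10), $Y(T_I,z)d(u)=T_I(z)d(u)$, which has no negative powers of $z$. ∎

## References

[Bo] R. E. Borcherds, *Quantum vertex algebras*, arXiv:math/9903038.

[BJK] M. Butorac, N. Jing, S. Kožić, *$h$-adic quantum vertex algebras associated with rational $R$-matrix in types $B$, $C$ and $D$*, arXiv:1904.03771.

[DM] J. Donin, A. Mudrov, *Reflection equation, twist, and equivariant quantization*, Israel J. Math. 136 (2003).

[EK] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, V*, Selecta Math. 6 (2000); arXiv:math/9808121.

[FHL] I. Frenkel, Y.-Z. Huang, J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993).

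[Ga] M. Gardini, *Quantum vertex algebras*, Ph.D. thesis, Sapienza Università di Roma (as cited in [Ko]).

[Gu] D. Gurevich, *Algebraic aspects of the quantum Yang–Baxter equation*, Leningrad Math. J. 2 (1991).

[GS] D. Gurevich, P. Saponov, *Braided Yangians*, arXiv:1612.05929.

[JKLT] N. Jing, F. Kong, H. Li, S. Tan, *Deforming vertex algebras by vertex bialgebras*, arXiv:2101.01464.

[JKMY] N. Jing, S. Kožić, A. Molev, F. Yang, *Center of the quantum affine vertex algebra in type $A$*, arXiv:1603.00237.

[Ko] S. Kožić, *On the $h$-adic quantum vertex algebras associated with Hecke symmetries*, arXiv:2202.08190.

[Li1] H. Li, *$\hbar$-adic quantum vertex algebras and their modules*, Comm. Math. Phys. 296 (2010); arXiv:0812.3156.

[Li2] H. Li, *$\phi$-coordinated quasi-modules for quantum vertex algebras*, Comm. Math. Phys. 308 (2011).

[Ma] S. Majid, *Foundations of Quantum Group Theory*, Cambridge University Press, 1995.
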